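\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem{Assumption}{Assumption}

\title{Non-diagonal Bianchi type~I solutions with anisotropic matter and the dimension of the set of oscillatory solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singularity of Bianchi type~I solutions of the Einstein equations with anisotropic matter, without assuming that the metric is diagonal. Calogero and Heinzle classified the diagonal solutions in terms of one matter parameter $\beta$. We extend the classification of generic solutions to the full ten-dimensional state space. If $\beta<2$, the solutions that converge to a Kasner state form an open set of full measure, and we determine the possible limits. If $\beta\geq2$, no solution converges to a Kasner state and almost every solution oscillates. For $1<\beta<2$ we show that the published list of past asymptotic states is incomplete, even for diagonal models: uncountably many different sequences of Kasner epochs occur. The corresponding solutions form a set that is locally $C^1$-diffeomorphic to the product of a Cantor set and a Euclidean space. Its Hausdorff dimension is $3+\delta(\beta)$ for diagonal models and $9+\delta(\beta)$ for non-diagonal models with rotation invariant matter, where $\delta(\beta)\in(0,1)$ is the dimension of the limit set of an explicit reflection group. For diagonal models in this range of $\beta$ we obtain the past asymptotics of every solution.
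\end{abstract}

\section{Introduction}

The spatial slices of a Bianchi type~I spacetime are flat, so that any departure from the Kasner solutions is due to the matter. These spacetimes are therefore the natural setting in which to ask how anisotropic stresses affect a singularity. For a perfect fluid with $p=w\rho$, $|w|<1$, every anisotropic solution tends to a Kasner solution. The behaviour is richer for collisionless matter~\cite{R,HU}, for elastic matter~\cite{CH07} and for magnetic fields~\cite{L}.

Calogero and Heinzle~\cite{CH} treated a large class of matter models at once. They found that the asymptotics of \emph{diagonal} solutions depends on a single number $\beta$, which measures the pressure anisotropy at infinite strain. For positive $\beta$ they distinguish the convergent types $\mathsf A_+$ ($\beta<1$), $\mathsf B_+$ ($\beta=1$) and $\mathsf C_+$ ($1<\beta<2$) from the oscillatory type $\mathsf D_+$ ($\beta\geq2$). The case $\beta=0$ was left open. Their subsequent work~\cite{CH11} carried the classification over to locally rotationally symmetric models of other Bianchi types.

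Diagonality is a strong restriction. The diagonal solutions form a four-dimensional subset of a ten-dimensional state space, and many matter models have no such subset. Moreover, off-diagonal degrees of freedom can change the generic behaviour; for magnetic fields they produce oscillations~\cite{L}. The non-diagonal results that we know of for other matter models, such as~\cite{N}, concern the expanding direction.

In this paper we remove this restriction, and we correct and complete the classification in type $\mathsf C_+$. The results are Theorems~\ref{future}--\ref{cantor} of Section~\ref{global}. We summarize them informally.

First consider generic solutions. The threshold $\beta=2$ is unaffected by the off-diagonal degrees of freedom. For every $\beta<2$, including $\beta=0$, an open set of initial data of full measure leads to a Kasner limit. The limits are exactly the Kasner states whose largest exponent satisfies $\beta(3p_{\max}-1)<2$. For $\beta\geq2$ there are no Kasner limits. Almost every solution then fails to converge, although the matter is negligible on average.

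Second consider the exceptional solutions in type $\mathsf C_+$. According to~\cite[Theorem~2]{CH}, a diagonal solution that does not converge approaches one of three heteroclinic cycles. We show that this is false. Every infinite word in the three axes without immediate repetitions is realized as the sequence of transitions of some solution, and the three cycles account only for the eventually alternating words. We prove that the enlarged list is complete. We also determine the local structure and the Hausdorff dimension of the set of oscillatory solutions, both for diagonal models and for non-diagonal models with rotation invariant matter.

The map that governs these oscillations is known from a different problem. After the substitution $\Sigma\mapsto-\Sigma$ it is the Kasner map of the vacuum Bianchi models in Ho\v rava--Lifshitz gravity with parameter $v=1/\beta$, whose invariant Cantor set was analyzed by Hell, Lappicy and Uggla~\cite{HLU}. For those equations an attractor theorem is proved in~\cite{BBL}. Sprink and Lappicy~\cite{SL}, adapting methods developed for the Mixmaster universe (see~\cite{Be,LHWG}), construct a Lipschitz stable manifold for each chain in the Cantor set, and these manifolds form a continuous foliation. This is the closest earlier work to Theorem~\ref{cantor}. A continuous foliation does not determine a Hausdorff dimension; here the stable sets are obtained as the level sets of one $C^1$ submersion. The Hamiltonian picture with matter walls and centrifugal walls is classical~\cite{Mi,DHN}. The use of phase space volume to exclude exceptional behaviour follows an idea of Brehm~\cite{Br}.

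The paper is organized as follows. Section~\ref{setup} contains the assumptions and Section~\ref{hamilton} the Hamiltonian form of the equations. Kasner limits are characterized in Section~\ref{kasner}. In Section~\ref{transitions} we analyze the transitions between Kasner states, and in Section~\ref{local} their dependence on the initial data. The theorems are stated and proved in Section~\ref{global}. Examples and open questions follow in Sections~\ref{matter} and~\ref{conclusions}.

\section{The Einstein equations in Bianchi type~I}\label{setup}

We consider expanding metrics $-dt^2+g_{ij}(t)\,dx^idx^j$ with an arbitrary positive definite matrix $g$, in units $8\pi G=1$. Let $k=(k^i{}_j)$ be the second fundamental form, $\rho$ the energy density and $T=(T^i{}_j)$ the stress tensor. We define
\[
H=-\tfrac13\tr k,\qquad \Sigma=-\frac kH-\Id,\qquad \Omega=\frac{\rho}{3H^2},\qquad u=-\tfrac16\log\det g,\qquad \sigma=e^{-2u}g^{-1}.
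\]
The time $u$ increases toward the singularity; it is $-\tau$ in the notation of~\cite{CH}. A prime denotes $d/du=-H^{-1}d/dt$.

The matrix $\sigma$ belongs to the space $\mathcal P$ of positive definite matrices with determinant one. We identify a tangent vector $\dot\sigma$ with the trace-free, $g$-symmetric endomorphism $A=\frac12\dot\sigma\sigma^{-1}$, and we set $\langle A,B\rangle=\frac16\tr AB$. With this metric $\mathcal P$ is the symmetric space $SL(3)/SO(3)$, which has non-positive curvature.

\begin{Assumption}\label{A1}
The momentum density vanishes. There are a constant $w\in(-1,1)$ and a positive $C^2$ function $\psi$ on $\mathcal P$ such that
\[
\rho=(\det g)^{-(1+w)/2}\,\psi(\sigma),\qquad T^i{}_j=-2\frac{\partial\rho}{\partial g_{il}}\,g_{jl}-\delta^i{}_j\,\rho .
\]
\end{Assumption}

This is the setting of Assumptions~1 and~3 and Lemma~1 of~\cite{CH}. Put
\[
\kappa=\tfrac32(1-w),\qquad \varphi=\frac1{2\kappa}\log\frac\psi3,\qquad W=\frac{2}{1-w}\Big(\frac T\rho-w\,\Id\Big).
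\]
The formula for $T$ gives $d\log\psi(A)=\tr(TA)/\rho$, that is, $W=\nabla\varphi$.

Write $\sigma=R\,e^{2y}R^{\mathsf T}$ with $R\in SO(3)$ and $y=\diag(y_1,y_2,y_3)$, where $y_1\geq y_2\geq y_3$ and $\tr y=0$. The distance from $\sigma$ to $\Id$ is $|y|$. Let $s_i=e^{2y_i}/\tr\sigma$. For a tangent vector $A$ we denote by $A_{ij}$ its components in the associated $g$-orthonormal eigenframe, i.e., the entries of the symmetric matrix $e^{-y}R^{\mathsf T}AR\,e^{y}$. The transpose always refers to the coordinate matrix, so that
\begin{equation}\label{antisym}
\big(R^{\mathsf T}(A-A^{\mathsf T})R\big)_{ij}=2\sinh(y_i-y_j)\,A_{ij}.
\end{equation}

\begin{Assumption}\label{A2}
There are constants $\beta\in\mathbb R$ and $\gamma,C>0$ such that $|W_{ij}+\beta\delta_{ij}|\leq C(s_is_j)^\gamma$ in every eigenframe.
\end{Assumption}

Thus the rescaled pressure in the $i$th direction tends to a constant $v_-$ as $s_i\to0$, and $\beta=2(w-v_-)/(1-w)$ is the parameter of~\cite{CH}.

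\begin{Assumption}\label{A3}
The matrix $W-W^{\mathsf T}$ is bounded on $\mathcal P$.
\end{Assumption}

Equivalently, the derivatives of $\varphi$ along the rotations $\sigma\mapsto R\sigma R^{\mathsf T}$ are bounded. We call the matter \emph{rotation invariant} if these derivatives vanish. Assumptions~\ref{A1}--\ref{A3} are in force throughout the paper.

If $W$ is diagonal whenever $\sigma$ is, then the solutions with diagonal $\sigma$ and $\Sigma$ form an invariant set, the \emph{diagonal models}. All of our statements and proofs apply within this set as well, with its own Lebesgue measure. In that case the assumptions are needed for diagonal $\sigma$ only, and the eigenframe consists of the coordinate axes, ordered by the size of the $y_i$.

The last assumption is used only in Section~\ref{local} and in Theorem~\ref{cantor}(ii).

\begin{Assumption}\label{A4}
Either we consider the diagonal models, or the matter is rotation invariant. The second derivatives with respect to $y$ of $\varphi$, restricted to the diagonal matrices, are $O(s_2^\gamma)$.
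\end{Assumption}

\begin{Remark}
In~\cite{CH} the rescaled principal pressures $w_i$ are $C^1$ functions of $(s_1,s_2,s_3)$ on the closed triangle, and $w_i=v_-$ on the side $s_i=0$. Since $\partial s/\partial y=O(s_2)$, this implies Assumptions~\ref{A2}--\ref{A4} for the diagonal models, with $\gamma=1/2$. The non-degeneracy Assumptions~7 and~8 of~\cite{CH} are not needed.
\end{Remark}

\section{Hamiltonian formulation}\label{hamilton}

Let $h=He^{-3u}$ and $V=e^{2\kappa(\varphi-u)}=\Omega h^2$. The Einstein equations are equivalent to
\begin{equation}\label{eqs}
\sigma'=2\Sigma\sigma,\qquad (h\Sigma)'=-\kappa h\Omega\,W,\qquad h'=-\kappa h\Omega,\qquad \Omega=1-|\Sigma|^2 .
\end{equation}
Hence $\Sigma$ is the velocity of the curve $\sigma(u)$, and its covariant acceleration is
\begin{equation}\label{acc}
\Sigma'=\kappa\Omega\,(\Sigma-W).
\end{equation}
This is an autonomous system on the state space $\cX=\{(\sigma,\Sigma):|\Sigma|<1\}$, which has dimension $d=10$. For the diagonal models $d=4$. Since $W$ is bounded, solutions exist for all $u\in\mathbb R$. Since $\kappa<3$, the limit $u\to\infty$ is reached in finite proper time, while $u\to-\infty$ corresponds to $t\to\infty$. We identify a solution with its data at $u=0$.

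In terms of $p=h\Sigma$, the equations~\eqref{eqs} are Hamilton's equations on $T^*\mathcal P$ for the time-dependent Hamiltonian $h=(|p|^2+V)^{1/2}$. The function $h$ is decreasing, and
\begin{equation}\label{hint}
\kappa\int_0^u\Omega=\log\frac{h(0)}{h(u)} .
\end{equation}

We write $\spec\Sigma$ for the triple of eigenvalues of $\Sigma$, and $\Sigma_{\max}$, $\Sigma_{\min}$ for the extreme ones. The \emph{Kasner circle} $\cK$ is the set of trace-free triples $\theta$ with $|\theta|^2=\frac16\sum\theta_i^2=1$; the Kasner exponents are $(1+\theta_i)/3$. If $|\Sigma|\leq1$, then the eigenvalues lie in $[-2,2]$ and at most one of them exceeds $1$. On $\cK$ we have $\theta_{\max}\geq1$. The letters $C$ and $c$ denote positive constants that may change from line to line. Finally, we set
\[
\ell=\tfrac12\beta y_1-u,\qquad J=h(\Sigma-\Sigma^{\mathsf T}).
\]

\begin{Lemma}\label{basic}
The following statements hold for $u\geq0$, with constants that are uniform on compact sets of data.
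\begin{itemize}
\item[(a)] $(W_{ij})=\beta\diag(2,-1,-1)+O(s_2^\gamma)$. Both $\varphi$ and $\langle y,W\rangle:=\frac16\sum y_iW_{ii}$ equal $\frac12\beta y_1+O(1)$. Consequently $\log V=2\kappa\ell+O(1)$ and $\ell\leq C$.
\item[(b)] $|J'|\leq C|h'|$. Hence $J$ is bounded, and $|\Sigma_{ij}|\leq C/(h\sinh|y_i-y_j|)$ for $i\neq j$. For rotation invariant matter $J$ is constant.
\item[(c)] The functions $y$ and $\log\Omega$ are Lipschitz, and $\spec\Sigma$ changes at a rate $O(\Omega)$.
\item[(d)] $h\,(u-\langle y,\Sigma\rangle)\leq C$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first claim follows from Assumption~\ref{A2} and $\tr W=0$. Moreover,
\[
\langle y,W\rangle=\tfrac12\beta y_1-\tfrac16\sum_{i>1}(y_1-y_i)(W_{ii}+\beta),\qquad |W_{ii}+\beta|\leq Ce^{-4\gamma(y_1-y_i)}.
\]
The sum is bounded. Integrating the same formula along the ray from $\Id$ to $\sigma$ gives the estimate for $\varphi$. The bound $\ell\leq C$ follows from $V\leq h(0)^2$.

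For (b), note that $J'=h'(W-W^{\mathsf T})$ and use~\eqref{antisym}. Part (c) follows from~\eqref{acc} and the identity $(\log\Omega)'=2\kappa\langle\Sigma,W-\Sigma\rangle$.

For (d), observe that $\langle y,\Sigma\rangle$ is the derivative of $\frac12|y|^2$. The Hessian of this function dominates the metric, because the curvature is non-positive. Therefore
\[
\big(h(u-\langle y,\Sigma\rangle)\big)'\leq h\Omega\big(1+\kappa(\langle y,W\rangle-u)\big)\leq Ch\Omega=C|h'|/\kappa .\qedhere
\]
\end{proof}

We also need the evolution of lengths. For a fixed covector $\varpi$ and a fixed vector $v$ let $\lambda_+=\frac12\log(\varpi^{\mathsf T}\sigma\varpi)$ and $\lambda_-=\frac12\log(v^{\mathsf T}\sigma^{-1}v)$. Let $e$ be the $g$-unit vector in the direction of $\sigma\varpi$ or of $v$, respectively, and write $A(e,e)=g(Ae,e)$. Differentiation with~\eqref{eqs} gives
\begin{equation}\label{lengths}
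\lambda_\pm'=\pm\Sigma(e,e),\qquad (h\lambda_\pm')'=\mp\kappa h\Omega\,W(e,e)+2h\big(|\Sigma e|_g^2-\Sigma(e,e)^2\big).
\end{equation}
The last bracket is at least $\dist(\Sigma(e,e),\spec\Sigma)^2$. The functions $y_1$ and $-y_3$ are the maxima of $\lambda_+$ and $\lambda_-$ over the Euclidean unit sphere. They are therefore locally semiconvex, and in the sense of distributions
\begin{equation}\label{convex}
(hy_1')'\geq-\kappa h\Omega W_{11}+2h(\Sigma_{12}^2+\Sigma_{13}^2),\qquad
(-hy_3')'\geq\kappa h\Omega W_{33}+2h(\Sigma_{13}^2+\Sigma_{23}^2).
\end{equation}
We have $y_i'=\Sigma_{ii}$ almost everywhere. Where $y_i$ is a simple eigenvalue, second order perturbation theory yields
\begin{equation}\label{radial}
(h\Sigma_{ii})'=-\kappa h\Omega W_{ii}+2h\sum_{j\neq i}\coth(y_i-y_j)\,\Sigma_{ij}^2 .
\end{equation}

Let $\eta=h(\Sigma_{11},\Sigma_{22},\Sigma_{33})$. We regard $(y,\eta)$ as a point of $\mathbb R^2\times\mathbb R^2$.

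\begin{Lemma}\label{liouville}
Let $\mathcal S$ be a Borel subset of a compact set $\mathcal B\subset\cX$, and let $u\geq0$. If $(y(u),\eta(u))$ lies in a Borel set $S$ for all data in $\mathcal S$, then $|\mathcal S|\leq C_{\mathcal B}|S|$. Furthermore, almost every solution satisfies $h\geq c/(u\log u)$ for large $u$.
\end{Lemma}

\begin{proof}
The flow preserves the Liouville measure, which is comparable to Lebesgue measure on $\mathcal B$. The matrices $\sigma$ with a multiple eigenvalue form a null set, and on its complement $(y,R)$ are local coordinates. Up to constant factors, the momenta conjugate to $y$ and to the rotations are $\eta$ and $J$. The Liouville measure is thus a multiple of $dy\,d\eta\,dR\,dJ$. Since $SO(3)$ is compact and $J$ is bounded, the first claim follows.

Now $|y|\leq u+C$ and $|\eta|\leq h$. Hence the data in $\mathcal B$ with $h(2^n)\leq2^{-n}/n$ have measure $O(n^{-2})$. The Borel--Cantelli lemma and the monotonicity of $h$ give the second claim.
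\end{proof}

\section{Convergence to Kasner states}\label{kasner}

\begin{Definition}
A solution is \emph{Kasner convergent} if $\spec\Sigma$ tends to a point of $\cK$ as $u\to\infty$. We denote by $\cO$ the set of solutions that are not Kasner convergent and satisfy $\liminf_{u\to\infty}\frac1u\int_0^u\Omega=0$.
\end{Definition}

\begin{Lemma}\label{limits}
A solution is Kasner convergent if and only if $\lim_{u\to\infty}h>0$. The Kasner convergent solutions form an open set. A point $\theta\in\cK$ is the limit of some solution if and only if $\beta\theta_{\max}<2$.
\end{Lemma}

\begin{proof}
If $\lim h>0$, then $\Omega$ is integrable. By Lemma~\ref{basic}(c) the spectrum converges, and the limit lies on $\cK$.

Conversely, suppose that $\spec\Sigma\to\theta\in\cK$. Then $\Omega\to0$ and $\log h=o(u)$. We claim that $y_1/u\to\theta_{\max}$. The upper bound follows from $y_1'\leq\Sigma_{\max}$. For the lower bound, let $a>0$ be small, and choose $\varpi$ such that $\lambda_+'=\Sigma_{\max}$ at some large time. By~\eqref{lengths}, $\lambda_+''>0$ at all later times at which $\lambda_+'=\theta_{\max}-a$. Hence $\lambda_+'$ stays above this value. Since $y_1\geq\lambda_+-C$, the claim follows. In the same way $y_3/u\to\theta_{\min}$.

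Thus $\ell/u\to\frac12\beta\theta_{\max}-1$, which is non-positive by Lemma~\ref{basic}(a). If it is negative, then $\Omega=V/h^2$ decays exponentially and $\lim h>0$. We now exclude $\beta\theta_{\max}=2$, which requires $1\leq\beta\leq2$.

Let $\beta<2$. Then $\theta_{\max}>1$, so $y_1-y_2$ grows linearly. Lemma~\ref{basic} and~\eqref{radial} give
\[
(h\ell')'=-\kappa(\beta^2-1)h\Omega+O(e^{-cu}).
\]
The right side is integrable, and the limit of $h\ell'$ is zero because $\ell/u\to0$. Hence $h\ell'\geq-Ce^{-cu}$, and $\ell$ is bounded below. This contradicts $V=\Omega h^2\to0$. If $\beta=2$, then $\theta=(1,1,-2)$ and $y_2-y_3$ grows linearly. The function $m=-y_3-2u$ satisfies $(hm')'=O(e^{-cu})$ and $m/u\to0$, so $m$ is bounded. Since $\ell\geq m/2$, we reach the same contradiction.

Next let $\beta_+=\max(\beta,0)$ and $\ell_+=\frac12\beta_+y_1-u\geq\ell$. Suppose that at a time $u_0$ we have $\beta_+\Sigma_{\max}\leq2-2a$ and $e^{2\kappa\ell_+}\leq a'h^2$, where $a'$ is small in terms of $a$. As long as $\int_{u_0}^u\Omega$ is small, we have $\ell_+'\leq-a/2$ and $h\geq h(u_0)/2$. Therefore
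\begin{equation}\label{stable}
\Omega\leq Ca'e^{-\kappa a(u-u_0)} .
\end{equation}
By continuity, \eqref{stable} holds for all $u\geq u_0$. A Kasner convergent solution satisfies these hypotheses strictly at large times, which proves openness.

Finally, let $\beta\theta_{\max}<2$. Take the data $\sigma=\Id$ and $\Sigma=(1-\Omega_0)^{1/2}A$, where $A$ ranges over a small closed ball about $\diag\theta$ in the unit sphere. For small $\Omega_0$, estimate~\eqref{stable} holds with $a'=C\Omega_0$. By~\eqref{acc}, the parallel transport of $\Sigma(u)$ back to $\Id$ converges uniformly in $A$. The limit is a continuous map into the unit sphere that differs from the identity by $O(\Omega_0)$. By Brouwer's theorem it takes the value $\diag\theta$. Parallel transport preserves the spectrum, so $\theta$ is attained.
\end{proof}

The next lemma confines the remaining solutions. For diagonal collisionless matter it corresponds to Rendall's observation that a negative eigenvalue of the expansion forces a Kasner limit~\cite[Theorem~5.1]{R}.

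\begin{Lemma}\label{confine}
Let $\beta>0$, and suppose that $h\to0$. Then $m=-y_3-\beta u$ satisfies $m'\leq Ce^{-cu}$ at almost every $u\geq0$ with $m(u)>0$. Here $C$ and $c$ depend only on the matter. In particular, $y_3\geq-\beta u-\max(m(0),0)-C$.
\end{Lemma}

\begin{proof}
If $m>0$, then $y_1-y_3\geq\frac32\beta u$. By~\eqref{convex} and Assumption~\ref{A2},
\[
(hm')'\geq\kappa h\Omega(W_{33}+\beta)\geq-Ce^{-cu}|h'| .
\]
Suppose that $m(u_0)>0$ and $m'(u_0)>Ce^{-cu_0}$. Then $hm'\geq h(u_0)(m'(u_0)-Ce^{-cu_0})>0$ as long as $m>0$, and hence for all $u\geq u_0$. This is impossible, because $m'$ is bounded and $h\to0$.
\end{proof}

\section{Transitions between Kasner states}\label{transitions}

\subsection{The Kasner map}

Let $1<\beta<2$. Let $\mathrm R_1=\beta(2,-1,-1)$, and define $\mathrm R_2$ and $\mathrm R_3$ by permutation. For $\theta\in\cK$ let $f_j(\theta)$ be the second intersection of $\cK$ with the line through $\mathrm R_j$ and $\theta$. The involution $f_j$ is the restriction to $\cK$ of the inversion in the circle with center $\mathrm R_j$ and radius $(\beta^2-1)^{1/2}$. Thus
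\[
|f_j'(\theta)|=\frac{\beta^2-1}{1+\beta^2-\beta\theta_j}.
\]
The map $f_j$ expands the arc $I_j=\{\beta\theta_j>2\}$ onto the complement of its closure, and it contracts that complement. The three arcs have disjoint closures. We define the \emph{Kasner map} by $f=f_j$ on $I_j$, and we let $\Lambda$ be the set of points at which all iterates of $f$ are defined.

The set $\Lambda$ is the limit set of the group generated by $f_1,f_2,f_3$, and we use the following standard facts about it~\cite{Mc,HLU}. It is a Cantor set that is invariant under each $f_j$ and under permutations. Its points correspond bijectively to their itineraries $(j_0,j_1,\dots)$, which are subject only to $j_{n+1}\neq j_n$. Every non-empty relatively open subset of $\Lambda$ has the same Hausdorff dimension $\delta=\delta(\beta)$, and $0<\delta<1$.

An elementary computation shows that on $\cK$
\begin{equation}\label{arc}
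\theta_{\min}\geq-\beta\quad\Longrightarrow\quad\theta_{\max}\geq\tfrac12\Big(\beta+\sqrt{3(4-\beta^2)}\Big)>2/\beta .
\end{equation}
Moreover, $\theta_{\min}\geq-\beta$ on $\Lambda$. Indeed, the line $\theta_3=-\beta$ contains $\mathrm R_1$ and $\mathrm R_2$. Hence $f_1$ and $f_2$ preserve the open arc $\{\theta_3<-\beta\}$, which does not meet $I_3$. A point of $\Lambda$ in this arc would have an alternating itinerary, but these itineraries belong to the two end points of the arc. No point of $\Lambda$ has two equal entries: the point $(-2,1,1)$ lies in none of the arcs $I_j$, and the Taub point $(2,-1,-1)$ is mapped to it.

Fix $\beta'\in(\beta,2)$ so close to $\beta$ that the compact set $\cC=\{\theta\in\cK:\theta_{\min}\geq-\beta'\}$ is contained in $I_1\cup I_2\cup I_3$. There is $c_1>0$ such that
\begin{equation}\label{margin}
\tfrac12\beta\theta_j-1\geq c_1,\qquad \tfrac12\beta f(\theta)_j-1\leq-c_1\qquad(\theta\in\cC\cap I_j).
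\end{equation}
Let $\cN$ be the open $r$-neighborhood of $\Lambda$ in $\cK$. We take $r$ so small that all points of $\overline\cN\cup f(\overline\cN)$ have distinct entries and satisfy $\theta_{\min}>-\beta'$.

\subsection{The flow near the wall}

We now admit $1\leq\beta<2$; for $\beta=1$ we set $\beta'=3/2$. Fix a small $\varepsilon>0$, in particular small compared with $c_1$ and $2-\beta$. Then fix a much smaller $\varepsilon_1>0$. We call a time $u$ \emph{controlled} if
\[
y_3>-\beta'u\qquad\text{and}\qquad e^{-\varepsilon_1u}<h<1 .
\]
We call it \emph{late} if $u\geq u_*$, where $u_*$ is a sufficiently large constant. From here to the end of Section~\ref{local}, $u_*$ and all other constants depend only on the matter, on the parameters just chosen, and on a bound for $|J|$. By Lemma~\ref{confine}, a solution with $h\to0$ satisfies $y_3>-\beta'u$ eventually, and this inequality persists once it holds at a late time.

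The \emph{wall region} is the set $\ell\geq-\varepsilon u$. At controlled times outside it, Lemma~\ref{basic}(a) gives
\begin{equation}\label{outside}
\Omega=O(e^{-cu}).
\end{equation}
At controlled times inside it, $y_1-y_2=2y_1+y_3\geq2c_0u$, where $2c_0=4(1-\varepsilon)/\beta-\beta'>0$. Whenever $y_1-y_2\geq c_0u$ at a controlled time, Lemma~\ref{basic} gives
\begin{equation}\label{inside}
\Sigma_{12},\Sigma_{13}=O(e^{-cu}),\qquad (W_{ij})=\beta\diag(2,-1,-1)+O(e^{-cu}).
\end{equation}
In this situation we put $\xi=\frac12\Sigma_{11}$ and $\zeta=(|\Sigma|^2-\xi^2)^{1/2}$. Then
\[
\spec\Sigma=(2\xi,\,-\xi+\sqrt3\zeta,\,-\xi-\sqrt3\zeta)+O(e^{-cu}),
\]
and \eqref{acc} and~\eqref{radial} become
\begin{equation}\label{walleq}
\ell'=\beta\xi-1,\qquad \xi'=\kappa\Omega(\xi-\beta)+O(e^{-cu}),\qquad (\zeta^2)'=2\kappa\Omega\zeta^2+O(e^{-cu}).
\end{equation}
For $\beta>1$ it follows that
\begin{equation}\label{conserved}
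\big(\log(h(\beta-\xi))\big)'=O(e^{-cu}),\qquad Q'=O(e^{-cu}),\qquad\text{where } Q=\frac{\zeta^2}{(\beta-\xi)^2}.
\end{equation}
The level sets of $Q$ are the lines through $\mathrm R_1$.

\begin{Lemma}\label{escape}
Let $1\leq\beta<2$, let $a>0$, and suppose that $h\to0$. If $u_0$ is controlled, sufficiently late in terms of $a$, and $h(u_0)\geq e^{-\varepsilon_1u_0/2}$, then $\Sigma_{\min}(u_0)\geq-\beta-a$.
\end{Lemma}

\begin{proof}
Suppose the contrary. Choose $v$ such that $\lambda_-'=-\Sigma_{\min}$ at $u_0$, and let $F=h(\lambda_-'-\beta)$. Then $F(u_0)>ah(u_0)$. By~\eqref{lengths}, \eqref{outside} and~\eqref{inside}, at controlled times $u\geq u_0$,
\[
F'\geq\kappa h\Omega\,(W(e,e)+\beta)\geq-Ce^{-cu}h(u_0).
\]
Hence $4h\geq F\geq\frac12ah(u_0)$ as long as the time is controlled. This bound implies $h>e^{-\varepsilon_1u}$ with a margin, so all later times are controlled. Then $h$ does not tend to zero.
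\end{proof}

From now on let $1<\beta<2$. An \emph{entry time} is a time $u_n$ at which $\ell=-\varepsilon u$ and $\ell'\geq-\varepsilon$. We associate with it the Kasner state $\theta_n=\spec\Sigma(u_n)/|\Sigma(u_n)|$. The map $f$ commutes with permutations, so the order of the entries is immaterial. We order those of $\theta_{n+1}$ so that it is closest to $f(\theta_n)$.

\begin{Lemma}\label{transition}
Let $u_0$ be a late, controlled entry time with $h(u_0)\geq e^{-\varepsilon_1u_0/2}$. Suppose that $h\to0$ or that $\theta_0\in\cN$. Then $\theta_0\in\cC$. The solution crosses the boundary of the wall region transversally at $u_0$, at an exit time, and at a next entry time $u_1$. All times in $[u_0,u_1]$ are controlled, $h(u_1)\geq e^{-\varepsilon_1u_1/2}$, and
\[
u_1\geq(1+c_2)u_0,\qquad h(u_1)\geq q\,h(u_0),\qquad \theta_1=f(\theta_0)+O(e^{-cu_0}),
\]
with constants $c_2,q>0$. On $[u_0,u_1]$ the spectrum of $\Sigma$ stays within $O(e^{-cu_0})$ of the chord from $\theta_0$ to $f(\theta_0)$, and $\max\Omega\geq c$.
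\end{Lemma}

\begin{proof}
If $h\to0$, then $\theta_0\in\cC$ by Lemma~\ref{escape}. At $u_0$, the number $2\xi$ is exponentially close to an eigenvalue of $\Sigma$, and $\beta\xi\geq1-\varepsilon$. Only the largest eigenvalue can exceed $1$, so $2\xi=(\theta_0)_{\max}+O(e^{-cu_0})$. By~\eqref{margin} the entry is transversal.

We first argue as long as the time is controlled. In the wall region, \eqref{conserved} shows that $(\xi,\zeta)$ stays within $O(e^{-cu_0})$ of the stated chord, which meets $\cK$ transversally. It also shows that $h/h(u_0)\geq(\beta-1)/(\beta+1)-O(e^{-cu_0})$. After an exit, $h$ and $\spec\Sigma$ are almost constant by~\eqref{outside}. Thus $h\geq qh(u_0)$ up to the next entry, which preserves the condition $h>e^{-\varepsilon_1u}$. The condition $y_3>-\beta'u$ is preserved by Lemma~\ref{confine} if $h\to0$. If $\theta_0\in\cN$, it is preserved because $y_3'\geq\Sigma_{\min}>-\beta'$ near the chord. Hence all times up to the next entry are controlled.

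Suppose that the solution never exits. Then $\Omega$ is integrable, and $(\xi,\zeta)$ converges to a point close to an end of the chord. By~\eqref{margin}, $\ell'$ has a limit of modulus greater than $\varepsilon$. This is incompatible with $-\varepsilon u\leq\ell\leq C$.

At the exit time $u^+$ we have $\Omega=O(e^{-cu})$ and $\beta\xi\leq1-\varepsilon$. So the spectrum is exponentially close to the far end $f(\theta_0)$ of the chord. By~\eqref{margin} the exit is transversal and the chord is not short, whence $\max\Omega\geq c$.

Suppose that there is no further entry. Then the solution is Kasner convergent, with a limit close to $f(\theta_0)$. This is excluded if $h\to0$. If $\theta_0\in\cN$, it is excluded by Lemma~\ref{limits}, because $f(\theta_0)\in\cC$. So $u_1$ exists and $\theta_1=f(\theta_0)+O(e^{-cu_0})$.

Since $y$ is Lipschitz, $y_1-y_2\geq c_0u$ on an interval $[u^+,(1+c_2)u^+]$. If $u_1$ belonged to this interval, then $\xi$ would be almost constant on $[u^+,u_1]$ by~\eqref{outside} and~\eqref{walleq}. Then $\ell'(u_1)<-\varepsilon$, which is false. Hence $u_1\geq(1+c_2)u_0$, and the bound on $h(u_1)$ follows. Finally, $\theta_1\in\cC$ in either case, so the entry at $u_1$ is transversal.
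\end{proof}

For diagonal models, \eqref{acc} shows that the signed quantity $(\Sigma_{22}-\Sigma_{33})/(\beta-\xi)$ is almost constant as well. The entries of the $\theta_n$ can then be labelled by the coordinate axes.

\begin{Lemma}\label{shadow}
Every solution in $\cO$ has an entry time $u_0$ as in Lemma~\ref{transition}. Conversely, a solution with such an entry time and with $h\to0$ belongs to $\cO$. It has infinitely many entry times $u_n$, and there is $\theta_*\in\Lambda$ such that
\[
\theta_n=f^n(\theta_*)+O(e^{-cu_n}).
\]
\end{Lemma}

\begin{proof}
By~\eqref{hint}, a solution in $\cO$ has arbitrarily late controlled times with $h\geq e^{-\varepsilon_1u/3}$. Start from such a time. By~\eqref{conserved} and~\eqref{outside}, $h$ decreases by at most a bounded factor before the next entry. That entry exists because $h\to0$, and it has the required properties.

Given $u_0$ and $h\to0$, Lemma~\ref{transition} can be iterated indefinitely. There are $O(\log u)$ entries before time $u$, so $\int_0^u\Omega=O(\log u)$. Let $\theta_n\in I_{j_n}$. Then $j_{n+1}\neq j_n$ by~\eqref{margin}. Let $\theta_*\in\Lambda$ be the point with this itinerary. On $I_{j_{n+1}}$ the map $f_{j_n}$ contracts by a uniform factor $\mu<1$. The bounded sequence $d_n=\dist(\theta_n,f^n(\theta_*))$ therefore satisfies $d_n\leq\mu d_{n+1}+Ce^{-cu_n}$, which implies the estimate.
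\end{proof}

\section{Local dynamics near the oscillatory solutions}\label{local}

In this section $1<\beta<2$ and Assumption~\ref{A4} holds. Then the covariant Hessian of $\varphi$ is bounded, and that of $\varphi-\frac12\beta y_1$ is $O(s_2^\gamma)$ where $y_1-y_2\geq1$. For diagonal models this is immediate. For a rotation invariant function $F$, the only further entries of the Hessian are constant multiples of $(\partial_iF-\partial_jF)\coth(y_i-y_j)$. They are estimated by Assumption~\ref{A2} if $|y_i-y_j|\geq1$, and otherwise by the symmetry of $F$ and the mean value theorem.

Fix $N$ with $q(1+c_2)^N>1$. We call a late, controlled entry time $u_0$ \emph{admissible} if $h(u_0)>u_0^{-N}$ and $\theta_0\in\cN$. By transversality, nearby solutions have an admissible entry time that depends on the data in a $C^1$ manner. By Lemmas~\ref{transition} and~\ref{shadow}, every solution in $\cO$ has arbitrarily late admissible entry times.

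Suppose that $u_0$ is admissible and that $\theta_0,\dots,\theta_{n-1}\in\cN$. Then $u_1,\dots,u_n$ are defined, and on $[u_0,u_n]$
\begin{equation}\label{poly}
h\geq q\,u^{-N},\qquad \int_{u_0}^u\Omega\leq C\log u .
\end{equation}

Let $Y$ be a solution of the linearized equations, i.e., a variation of $(\sigma,\Sigma,\log h)$ at fixed $u$. Let $|Y|$ be its Riemannian norm, in which the variation of $\Sigma$ is taken covariantly. In the non-diagonal case $|Y|$ grows exponentially because of the curvature of $\mathcal P$, so we factor out the rotations. Let $Y_B$ be the variation generated by $B\in\mathfrak{so}(3)$, and set
\[
\|Y\|=\inf_B\big(|Y-Y_B|+|dJ(Y-Y_B)|\big).
\]
For diagonal models we set $\|Y\|=|Y|$. Every rotation invariant function $F$ satisfies $|dF(Y)|\leq|dF|\,\|Y\|$.

\begin{Lemma}\label{growth}
On $[u_0,u_n]$ we have $\|Y(u)\|\leq\exp(C\sqrt u\log u)\,\|Y(u_0)\|$.
\end{Lemma}

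\begin{proof}
We write $\Omega=V/h^2$ in~\eqref{eqs} and~\eqref{acc}. The linearized equations then have bounded coefficients, because $W$, $\nabla W$ and the curvature of $\mathcal P$ are bounded. Each $Y-Y_B$ solves them, and $dJ(Y-Y_B)$ is constant. So $\|Y\|$ grows by at most a factor $e^{C\Delta}$ on an interval of length $\Delta$.

Divide $[u_0,u]$ into $O(\sqrt u)$ consecutive windows $[U,U+\sqrt U]$, the last of which may be truncated. Call a window \emph{quiet} if $\Omega\leq e^{-\sqrt U}$, $y_1-y_2\geq\sqrt U$ and $y_2-y_3\geq\sqrt U$ throughout it.

On a quiet window we use the variables $y_i$, $\Sigma_{ii}$, $\log h$ and $\hat J=R^{\mathsf T}JR$. They satisfy a closed system. It consists of $y_i'=\Sigma_{ii}$, of~\eqref{radial}, of $(\log h)'=-\kappa\Omega$, and of $\hat J'=[\hat J,R^{\mathsf T}R']$, where for $i\neq j$
\[
\Sigma_{ij}=\frac{\hat J_{ij}}{2h\sinh(y_i-y_j)},\qquad (R^{\mathsf T}R')_{ij}=-\frac{\Sigma_{ij}}{\sinh(y_i-y_j)} .
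\]
By~\eqref{poly}, the derivatives of all right sides, except those of the equations for $y_i$, are $O(U^Ce^{-\sqrt U})$. The variation of these variables therefore grows by at most a factor $CU$. Its size is comparable to $\|Y\|$. Indeed, the choice of $B$ that cancels the variation of $R$ bounds $\|Y\|$ from above. For the opposite bound, note that the variation of $R$ is $O(|Y|)$ when the gaps between the $y_i$ exceed $1$. Altogether, the quiet windows contribute a factor $\exp(C\sqrt u\log u)$.

It remains to show that the other windows have total length $O(\sqrt u\log u)$. By~\eqref{poly} and Lemma~\ref{basic}(a), each of them contains a time at which $|F|\leq C\sqrt u$ for one of the three functions $F=\ell,\ y_1-y_2,\ y_2-y_3$. The derivatives $y_i'$ are bounded. Hence~\eqref{convex} and~\eqref{poly} show that the total variation of $F'$ and the integrals of $\Omega$, $\Sigma_{12}^2$, $\Sigma_{13}^2$ and $\Sigma_{23}^2$ are all $O(\log u)$.

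Outside an exceptional set of measure $O(\log u)$, the quantities $\Omega$ and $\Sigma_{ij}$, $i\neq j$, are therefore small. There $(\Sigma_{11},\Sigma_{22},\Sigma_{33})$ is close to $\cN\cup f(\cN)$, by Lemma~\ref{transition}. The points of this set have entries that differ from each other and from $2/\beta$ by a definite amount. So $|F'|\geq c$ outside the exceptional set.

Now split $[u_0,u]$ into $O(\log u)$ intervals on which $F'$ oscillates by less than $c/2$. Each of them is either contained in the exceptional set, up to a null set, or $F'$ has a fixed sign and modulus at least $c/2$ on it. Hence $\{|F|\leq C\sqrt u\}$ is covered by $O(\log u)$ intervals of total length $O(\sqrt u\log u)$. The windows that meet these intervals have total length of the same order.
\end{proof}

In what follows we use the angle as a coordinate on $\cK$, and we normalize $\|Y(u_0)\|\leq1$.

\begin{Lemma}\label{Cone}
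If $\theta_0,\dots,\theta_n\in\cN$, then $E_n=\theta_{n+1}-f(\theta_n)$ is a $C^1$ function of the data, and $|E_n|+|dE_n(Y)|\leq Ce^{-cu_n}$.
\end{Lemma}

\begin{proof}
Outside the wall region the eigenvalues of $\Sigma$ are uniformly separated, and $\theta=\spec\Sigma/|\Sigma|$ is a smooth function of the state. Its derivative $\theta'$ is $\Omega$ times a function with bounded differential, and $|d\Omega|\leq C\Omega$. Thus $\theta'$ and its differential are $O(e^{-cu})$.

Inside the wall region the errors in~\eqref{walleq} consist of two kinds of terms. The first kind is linear in $\nabla(\varphi-\frac12\beta y_1)$. The second kind is $\frac12\nabla^2y_1(\Sigma,\Sigma)$, up to a factor, and it is a quadratic form in $(\Sigma_{12},\Sigma_{13})$. The coefficients and their differentials are bounded. By~\eqref{inside} and the Hessian bound above, $Q'$ and its differential are $O(e^{-cu})$.

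At entry and exit, $Q$ agrees with $Q_\cK(\theta)$ up to an error that is $O(e^{-cu})$ together with its differential. Here $Q_\cK$ is the restriction of $Q$ to $\cK$. It satisfies $Q_\cK\circ f=Q_\cK$. It is a local coordinate near $\theta_n$ and $f(\theta_n)$, since the chord is transversal to $\cK$ and $\zeta\neq0$ at its ends.

All these functions are rotation invariant. We integrate $Q'$ from $u_n$ to the exit time and $\theta'$ from the exit time to $u_{n+1}$, and we differentiate with respect to the data. By transversality, the variations of the three times are $O(\|Y\|)$. By Lemma~\ref{growth}, the integrands and the boundary terms at a time $u$ are $O(e^{-cu+C\sqrt u\log u})$. The claim follows.
\end{proof}

\begin{Lemma}\label{submersion}
Let $\cU\subset\cX$ be an open set of solutions with a continuous choice of an admissible entry time $u_0$ and of the order of the entries of $\theta_0$. There is a $C^1$ submersion $\Theta:\cU\to\cK$ with $\Theta=\theta_0+O(e^{-cu_0})$ such that a solution in $\cU$ fails to be Kasner convergent if and only if $\Theta\in\Lambda$. In that case the solution belongs to $\cO$, and $\Theta=\theta_*$.
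\end{Lemma}

\begin{proof}
On the open subset of $\cU$ where $\theta_0,\dots,\theta_{n-1}\in\cN$ we define
\[
F_n=f_{j_0}\circ\dots\circ f_{j_{n-1}},\qquad \Theta_n=F_n(\theta_n),
\]
where $\theta_i\in I_{j_i}$. The first two derivatives of $F_n^{\pm1}$ are bounded by $C^{n+1}$. By Lemma~\ref{Cone}, so is $d\theta_n(Y)$. Since the $f_j$ are involutions,
\[
\Theta_{n+1}-\Theta_n=F_{n+1}\big(f(\theta_n)+E_n\big)-F_{n+1}\big(f(\theta_n)\big).
\]
This difference and its derivative along $Y$ are thus bounded by $C^{n+1}e^{-cu_n}$.

Let $\chi$ be a smooth function on $\cK$ with compact support in $\cN$ that equals $1$ at distance at most $r/2$ from $\Lambda$. Define
\[
\Theta=\theta_0+\sum_{n\geq0}\chi(\theta_0)\cdots\chi(\theta_n)\,(\Theta_{n+1}-\Theta_n).
\]
By induction on $n$, each term extends by zero to a $C^1$ function on $\cU$. Because $u_n\geq(1+c_2)^nu_0$, the series converges locally in $C^1$. Its sum and the derivative of its sum along $Y$ are $O(e^{-cu_0})$.

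To see that $\Theta$ is a submersion, we vary the data at $u_0$ as follows. We keep $\sigma$, $h$, $|\Sigma|$, $\Sigma_{12}$ and $\Sigma_{13}$ fixed. We change $\xi$, and we compensate by rescaling the trace-free part of the block $(\Sigma_{ij})_{i,j\geq2}$. Since $\zeta$ is bounded below and $J$ is bounded, this gives a variation with $\|Y(u_0)\|\leq1$ and $|d\theta_0(Y)|\geq c$. Hence $d\Theta(Y)\neq0$.

Suppose that the solution is not Kasner convergent. By Lemma~\ref{shadow} it belongs to $\cO$, and all $\theta_n$ lie within $r/2$ of $\Lambda$. Hence $\Theta=\lim\Theta_n=\theta_*\in\Lambda$.

Suppose that it is Kasner convergent. Each transition reaches $\Omega\geq c$, so the $\theta_n$ cannot all lie in $\cN$. Let $n$ be the first index with $\dist(\theta_n,\Lambda)>r/2$. Since $F_n$ preserves $\Lambda$, we have $\dist(\Theta_n,\Lambda)\geq C^{-n-1}r$. On the other hand,
\[
|\Theta-\Theta_n|\leq\sum_{i\geq n}C^{i+1}\exp\big(-c(1+c_2)^iu_0\big).
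\]
If $u_*$ is large, the second quantity is smaller than the first for every $n$. Therefore $\Theta\notin\Lambda$.
\end{proof}

\section{Global dynamics}\label{global}

We begin with the expanding direction. The monotone function of~\cite{CH,HU} carries over to non-diagonal solutions:
\begin{equation}\label{M}
M=h^2e^{2\kappa u}=\Omega^{-1}e^{2\kappa\varphi},\qquad (\log M)'=2\kappa|\Sigma|^2 .
\end{equation}

\begin{Theorem}[\textbf{Future asymptotics}]\label{future}
If $\beta\geq0$, then $|\Sigma|\to0$ as $t\to\infty$ for every solution.
\end{Theorem}

\begin{proof}
Since $y_1\geq0$, Lemma~\ref{basic}(a) shows that $\varphi$ and $\log M$ are bounded below. Thus $|\Sigma|^2$ is integrable over $u<0$. Its derivative is bounded, so it tends to zero.
\end{proof}

\begin{Theorem}[\textbf{Generic past asymptotics}]\label{generic}
Let Assumptions~\ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[(i)] If $\beta<2$, the Kasner convergent solutions form an open subset of $\cX$ whose complement has Lebesgue measure zero. The set of their limits is $\{\theta\in\cK:\beta\theta_{\max}<2\}$.
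\item[(ii)] If $\beta\geq2$, no solution is Kasner convergent. For almost every solution, $\spec\Sigma$ has no limit as $u\to\infty$, and
\[
\kappa\int_0^u\Omega\leq(1+o(1))\log u .
\]
For $\beta>2$, equality holds in this estimate for almost every solution.
\end{itemize}
\end{Theorem}

\textit{Interpretation of Theorem~\ref{generic}.} The types of~\cite{CH} describe the generic solutions of the full Bianchi type~I problem. For $\beta<1$ every Kasner state is a past limit. This includes the type $\mathsf A_0$ ($\beta=0$), for which no subcases need to be distinguished. For $\beta=1$ only the Taub states are excluded, and for $1<\beta<2$ three closed arcs are excluded. For $\beta\geq2$ a generic solution spends a fraction of the time tending to one near the Kasner circle, but it never settles.

\begin{Remark}
For diagonal models of types $\mathsf B_+$ and $\mathsf C_+$, it is asserted in~\cite[Theorem~2]{CH} that the non-convergent solutions form a null set. The argument given there treats only three cycles in type $\mathsf C_+$. Theorem~\ref{generic} proves the assertion in both types.
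\end{Remark}

\begin{proof}
Let $\beta\geq2$. By Lemma~\ref{limits} there are no Kasner limits. The upper bound on $\int\Omega$ follows from Lemma~\ref{liouville} and~\eqref{hint}. It implies that a limit of $\spec\Sigma$ would lie on $\cK$, so there is no limit. If $\beta>2$, then $|y|\leq y_1\leq2u/\beta+C$. Lemma~\ref{basic}(d) gives $h\leq C/u$ for large $u$, which is the reverse bound.

Let $\beta<2$. In view of Lemma~\ref{limits}, it remains to show that the solutions with $h\to0$ form a null set. If $\beta<1$, then $V\leq Ce^{-cu}$, because $0\leq y_1\leq2u+C$. Hence $h\to0$ implies $h^2=2\kappa\int_u^\infty V\leq Ce^{-cu}$, and Lemma~\ref{liouville} applies.

Now let $1\leq\beta<2$. By Lemma~\ref{liouville} it suffices to consider the set $\mathcal S$ of data in a fixed compact set for which $h\to0$ and eventually $h\geq c/(u\log u)$. For $\beta=1$, let $\Lambda$ denote the set of the three Taub points. For a solution in $\mathcal S$, the spectrum of $\Sigma$ approaches $\Lambda$ along every sequence of times $u\to\infty$ on which $\Omega\to0$. For $\beta>1$ this follows from Lemmas~\ref{transition} and~\ref{shadow}. For $\beta=1$ it follows from Lemma~\ref{escape}, since $\theta_{\min}\geq-1$ holds on $\cK$ only at the Taub points.

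The rescaling $z=y/u$, $\Pi=u\eta$ preserves Lebesgue measure. By Lemmas~\ref{basic} and~\ref{confine}, uniformly on $\mathcal S$,
\begin{equation}\label{zPi}
\beta z_1\leq2+C/u,\qquad z_3\geq-\beta-C/u,\qquad |\Pi|-\langle z,\Pi\rangle\leq C .
\end{equation}
Fix a small $a>0$. If $\beta=1$, we call the region $z_1>2-a$ the \emph{cusp}; if $\beta>1$, the cusp is empty. By~\eqref{arc}, the polygon $\{z_1\geq z_2\geq z_3\geq-\beta,\ \beta z_1\leq2\}$ lies in the open unit disc if $\beta>1$. If $\beta=1$, it meets $\cK$ only at a Taub point. Outside the cusp, \eqref{zPi} therefore confines $(z,\Pi)$ to a fixed compact set for large $u$.

Consider an accumulation point $(z,\Pi)$ of a solution in $\mathcal S$, such that the entries of $z$ are distinct and $\beta z_1<2$. Along the corresponding times, $\Omega$ and the off-diagonal components of $\Sigma$ tend to zero by Lemma~\ref{basic}. Hence $\Pi\in[0,\infty)\cdot\Lambda$. Since $\Lambda$ is a null subset of $\cK$, all accumulation points that arise outside the cusp lie in a fixed compact null set $\Gamma$.

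Let $G$ be an open neighborhood of $\Gamma$ with $|G|<a$. Let $\mathcal S_n\subset\mathcal S$ consist of the data for which, at all times $u\geq n$, we have $h\leq a$ and $(z,\Pi)$ lies in $G$ or in the cusp. The sets $\mathcal S_n$ increase to $\mathcal S$. If $\beta>1$, Lemma~\ref{liouville} gives $|\mathcal S_n|\leq Ca$.

If $\beta=1$, we must add the volume of the accessible part of the cusp. Put $x=2-z_1$. By~\eqref{zPi}, $x\geq-C/u$ and $0\leq z_2-z_3\leq x+C/u$. The part with $x\leq C/u$ has area $O(u^{-2})$ in $z$, and $|\Pi|\leq ua$. It contributes $O(a^2)$. On the remaining part, $z_2-z_3\leq2x$ and
\[
1-|z|^2=x-\tfrac14x^2-\tfrac1{12}(z_2-z_3)^2\geq\tfrac12x .
\]
The last inequality in~\eqref{zPi} confines $\Pi$ to an ellipse of area $C(1-|z|^2)^{-3/2}$. So this part contributes at most $C\int_0^ax^{-1/2}dx=O(\sqrt a)$.

In both cases $|\mathcal S|\leq C\sqrt a$, with $C$ independent of $a$. Hence $|\mathcal S|=0$.
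\end{proof}

\begin{Theorem}[\textbf{Past asymptotics in type $\mathsf C_+$}]\label{cantor}
Let Assumptions~\ref{A1}--\ref{A3} hold with $1<\beta<2$.
\begin{itemize}
\item[(i)] For every solution in $\cO$ there are $\theta_*\in\Lambda$ and times $u_n$, with $u_{n+1}\geq(1+c)u_n$, such that
\[
\spec\Sigma(u_n)=f^n(\theta_*)+O(e^{-cu_n}).
\]
Between $u_n$ and $u_{n+1}$ the spectrum follows the chord from $f^n(\theta_*)$ to $f^{n+1}(\theta_*)$, with an error of the same order. In particular, it has no limit.
\item[(ii)] Let Assumption~\ref{A4} hold as well. Then every $\theta_*\in\Lambda$ occurs. Near each of its points, $\cO$ coincides with the set of all solutions that are not Kasner convergent, and a $C^1$ chart of $\cX$ maps it onto a relatively open subset of $\Lambda\times\mathbb R^{d-1}$. Consequently,
\[
\dim_H\cO=\begin{cases}3+\delta(\beta)&\text{for diagonal models,}\\ 9+\delta(\beta)&\text{for general models with rotation invariant matter.}\end{cases}
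\]
\item[(iii)] A diagonal solution that is neither Kasner convergent nor in $\cO$ satisfies $\Sigma\to0$ or $\Sigma\to\beta(\frac12,\frac12,-1)$, up to a permutation. For diagonal models, $\cO$ is therefore exactly the set of solutions for which $\Sigma$ has no limit.
\end{itemize}
\end{Theorem}

\textit{Interpretation of Theorem~\ref{cantor}.} The open set of Kasner convergent solutions is cut by a Cantor set of hypersurfaces, which are labelled by the infinite sequences of transitions. The heteroclinic cycles $\partial\mathcal D_i$ of~\cite{CH} lie in the planes $\Sigma_i=-\beta$, and they correspond to the three orbits of $f$ of period two. Only countably many $\theta_*\in\Lambda$ are eventually mapped to these orbits. The diagonal solutions that approach the cycles thus form a set of dimension $3$, whereas all oscillatory diagonal solutions form a set of dimension $3+\delta$. Any solution with the itinerary $123123\dots$ is a counterexample to the case $\mathsf C_+$ of~\cite[Theorem~2]{CH}. The last step of the proof given there overlooks the heteroclinic chains that pass from one boundary cylinder to another.

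\begin{proof}
Part (i) is contained in Lemmas~\ref{transition} and~\ref{shadow}.

We turn to (ii). A solution in $\cO$ has an admissible entry time, so it has a neighborhood $\cU$ as in Lemma~\ref{submersion}. There $\cO\cap\cU=\Theta^{-1}(\Lambda)$, and we may take $\Theta$ as the first coordinate of a chart. The product of a non-empty open piece of $\Lambda$ with a ball in $\mathbb R^{d-1}$ has Hausdorff dimension $\delta+d-1$. Countably many such charts cover $\cO$.

It remains to realize a given $\theta_*\in\Lambda$, say with $\theta_*\in I_1$. At a large time $u_0$ we prescribe
\[
\sigma=e^{2y},\quad y=\frac{(1-\varepsilon)u_0}{\beta}\diag(2,-1,-1),\quad h=\tfrac12,\quad \Sigma=(1-4V)^{1/2}\diag\theta_0 ,
\]
where $\theta_0$ ranges over the arc of radius $r/2$ about $\theta_*$. The Hamiltonian constraint holds, $J=0$, and $u_0$ is an admissible entry time. Since $\Theta=\theta_0+O(e^{-cu_0})$, the intermediate value theorem provides a solution with $\Theta=\theta_*$.

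For (iii), consider a diagonal solution with $h\to0$ and $\liminf\frac1u\int_0^u\Omega>0$. We use the function
\[
L=\log M+\tfrac12\kappa\beta y_3=-\log\Omega+\tfrac12\kappa\beta(y_1-y_2)+O(1),
\]
which is modelled on the monotone function that~\cite{CH} uses on the planes $\Sigma_i=-\beta$. It is Lipschitz and bounded below. By~\eqref{M} and $y_3'\geq-2$,
\begin{equation}\label{Lprime}
L'\geq\kappa\,(2-\beta-2\Omega).
\end{equation}

We claim that $L$ is bounded above. Fix a large $\Delta$, and suppose that $L(u_0)$ is sufficiently large in terms of $\Delta$. By Lemma~\ref{basic}(c), one of two things then happens on all of $[u_0,u_0+\Delta]$. Either $\Omega\leq1/\Delta$, or $y_1-y_2$ is so large that $W_{11}\geq\beta+1$. In the second case we integrate $(h\Sigma_{11})'=W_{11}h'$ and use $|\Sigma_{11}|\leq2$. This gives $(\beta+3)h\geq(\beta-1)h(u_0)$. In both cases
\[
\int_{u_0}^{u_0+\Delta}\Omega\leq C ,
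\]
with $C$ independent of $\Delta$. For large $\Delta$, \eqref{Lprime} yields $L(u_0+\Delta)>L(u_0)$, so the argument can be repeated indefinitely. Hence $\limsup\frac1u\int_0^u\Omega\leq C/\Delta$. If $L$ were unbounded, this would hold for every large $\Delta$, contrary to our hypothesis. The claim follows, and it implies that $y_1-y_2$ is bounded.

If $M$ is bounded, then $|\Sigma|^2$ is integrable by~\eqref{M}, and $\Sigma\to0$. Otherwise $M\to\infty$ and $y_3\to-\infty$. The smallest eigenvalue then eventually belongs to a fixed axis. We have
\[
\big(h(\Sigma_{33}+\beta)\big)'=(W_{33}+\beta)\,h',\qquad h\to0 ,
\]
and therefore $|\Sigma_{33}(u)+\beta|\leq\sup_{[u,\infty)}|W_{33}+\beta|\to0$. So $y_3$ decreases linearly, and the same inequality gives $\Sigma_{33}+\beta=O(e^{-cu})$. Finally,
\[
L'=\tfrac16\kappa(\Sigma_{11}-\Sigma_{22})^2+\tfrac12\kappa\,\Sigma_{33}(\Sigma_{33}+\beta).
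\]
Since $L$ is bounded, $(\Sigma_{11}-\Sigma_{22})^2$ is integrable. It is also Lipschitz, so it tends to zero. Thus $\Sigma\to\beta(\frac12,\frac12,-1)$.
\end{proof}

\section{Anisotropic matter models}\label{matter}

\subsection{Isotropic elastic materials}

The John materials and the power-law materials of~\cite[Section~7.3]{CH} have $\psi=b_0+b_1(\tr\sigma)^\nu$, where $b_1,\nu>0$ and $\psi>0$; the John materials are those with $\nu=1$. They are rotation invariant, and
\[
(W_{ij})=\beta\,\frac{b_1(\tr\sigma)^\nu}{\psi}\,\diag(3s_1-1,\,3s_2-1,\,3s_3-1),\qquad \beta=\frac{4\nu}{3(1-w)} .
\]
The fraction equals $1+O((\tr\sigma)^{-\nu})$, and its derivatives with respect to $y$ are $O((\tr\sigma)^{-\nu})$. Since $(\tr\sigma)^{-\nu}=(s_1s_2s_3)^{\nu/3}$, Assumptions~\ref{A1}--\ref{A4} hold with $2\gamma=\min(1,\nu/3)$. In particular, Theorem~\ref{cantor} applies in full to the John materials with $|w|<1/3$.

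For $b_0=0$ the rescaled pressures are $w_i=w+2\nu(s_i-\frac13)$, and all assumptions of~\cite{CH} are satisfied as well. The counterexamples of Section~\ref{global} therefore occur within the class considered there.

\subsection{Composite elastic materials}

Let $m_1,\dots,m_n$ be positive definite matrices, and let $\psi=\sum_a(\tr m_a\sigma)^\nu$. This describes comoving materials with different relaxed states. For generic $m_a$ with $n\geq3$, no basis diagonalizes all of them, so the diagonal theory does not apply. The matrix $W+\beta\,\Id$ is a convex combination of the matrices $3\beta\,\sigma m_a/\tr(m_a\sigma)$, with $\beta$ as above. These are bounded as coordinate matrices, and their components in the eigenframe are $O((s_is_j)^{1/2})$. Hence Assumptions~\ref{A1}--\ref{A3} hold.

\subsection{Collisionless matter}

For massless particles, $w=1/3$ and $\psi=\int f_0(v)\,(v^{\mathsf T}\sigma v)^{1/2}dv$. Here $f_0\geq0$ is a non-trivial, compactly supported $C^1$ function with $\int f_0\,v\,dv=0$. Then $\psi$ is comparable to $(\tr\sigma)^{1/2}$. The stress tensor is positive semidefinite, and $T_{ii}/\rho=O(s_i^{1/2})$. This gives Assumption~\ref{A2} with $\beta=1$ and $\gamma=1/4$. Assumption~\ref{A3} follows by letting the rotations act on $f_0$ instead of $\sigma$.

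\section{Concluding remarks}\label{conclusions}

Two facts make the non-diagonal problem tractable. The first is that the angular momentum $J$ is bounded. The phase space volume available to a solution is then that of a diagonal model, although volumes in $\mathcal P$ grow exponentially. The second is that the linearized flow, taken modulo rotations, grows more slowly than the errors in the Kasner map decay. A single magnetic field satisfies neither Assumption~\ref{A2} nor Assumption~\ref{A3}, which is consistent with the different behaviour found in~\cite{L}.

Several questions remain open. For non-diagonal models of type $\mathsf C_+$ we have not classified the solutions with $\liminf\frac1u\int_0^u\Omega>0$. We have only shown that they form a null set. The value $9+\delta(\beta)$ is thus the exact dimension of $\cO$, but only a lower bound for the dimension of the set of all solutions that are not Kasner convergent. Likewise, for $\beta\geq2$ we have proved non-convergence for almost every non-diagonal solution and not for every one. We have not studied the structure of the exceptional set for $\beta=1$, nor the future of non-diagonal solutions with $\beta<0$.

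\end{document}
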